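\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Synchronization in the Kuramoto MFG]{On spontaneous synchronization in the Kuramoto Mean Field Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine when a population playing the Kuramoto mean field game, with discount rate $\beta$ and noise $\sigma$, synchronizes. Synchronized stationary equilibria are known to appear at the coupling strength $\kappa_c=\beta\sigma^2+\sigma^4/2$. We prove that there is a second phase transition, at $\kappa_*=(\beta+\sigma^2)^2/2$. The game started from the uniform distribution has a unique Nash equilibrium if $\kappa\le\kappa_*$, and infinitely many, distinct up to symmetry, if $\kappa>\kappa_*$. We also prove that every equilibrium, from every initial distribution, converges to a single stationary one. For $\kappa>\kappa_c$ this limit is synchronized unless the order parameter vanishes identically. Following an idea of Graber and M\'esz\'aros, we pose the game as a fixed point problem for the order parameter and look for monotonicity there.
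\end{abstract}

\maketitle

\section{Introduction}

In the Kuramoto mean field game, each member of a continuum of noisy oscillators pays to move its phase, and also pays, with weight $\kappa$, for being out of phase with the others. Games of this kind were introduced in \cite{YMMS}. We study the discounted model of Carmona, Cormier and Soner \cite{CCS}, which has become a benchmark for mean field games with phase transitions. Its coupling has the sign opposite to the Lasry--Lions condition \cite{LL}. General results for such couplings, like those of \cite{CP}, require a weak interaction.

The stationary equilibria are by now understood. It was shown in \cite{CCS} that the uniform, or \emph{incoherent}, distribution is locally stable for $\kappa<\kappa_c:=\beta\sigma^2+\sigma^4/2$, and that non-uniform, or \emph{synchronized}, stationary equilibria exist for $\kappa>\kappa_c$. Munoz \cite{Munoz} proved that the latter are unique up to rotation.

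Less is known about time-dependent equilibria. For an undiscounted version of the game with large $\kappa$, Cesaroni and Cirant \cite{CC} proved a local stability property of the synchronized state. H\"ofer \cite{Hofer} proved that in discounted potential games all long-time limit points are stationary, and deduced that every subcritical Kuramoto equilibrium becomes incoherent. Above $\kappa_c$, however, the stationary set consists of the incoherent state and a whole circle of synchronized ones. These results do not say which of them is approached, whether a limit exists, or whether the equilibrium is unique. Thus the following question has remained open:
\begin{quotation}
When $\kappa>\kappa_c$, do the Nash equilibria actually synchronize? Can they do so spontaneously, that is, starting from the uniform distribution?
\end{quotation}
The purpose of this paper is to answer both parts for all $\beta,\sigma,\kappa>0$. The second part is a uniqueness problem, since staying incoherent forever is always an equilibrium. In a two-state analogue of the game, which reduces to a planar ODE, H\"ofer and Soner \cite{HS} found a second threshold beyond which the incoherent state is a spiral point and equilibria multiply. This mechanism goes back to Krugman's distinction between history and expectations \cite{Krugman}. On the circle there is no phase portrait, and linearization cannot exclude equilibria of large amplitude.

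Our starting point is an idea of Graber and M\'esz\'aros \cite{GM}. When the costs depend on the measure through a parameter $\Sigma(m)$, they regard the equilibrium as a fixed point of a best response map $\cE$ on a Hilbert space of parameter paths, and they ask for monotonicity of $I-\cE$ rather than of the costs. Their paper concerns deterministic games on a finite horizon. Here we take for $\Sigma(m)$ the Kuramoto order parameter.

\subsection*{The contributions of this paper}

In Section \ref{sec:setting} we state the condition \eqref{Sigma} of \cite{GM} for our game. We also introduce a weaker condition \eqref{R}, which asks only for monotonicity on average along rays from the incoherent path.

The main result of Section \ref{sec:uniqueness} is Theorem \ref{thm:main}. For the uniform initial distribution, \eqref{R} is \emph{necessary and sufficient} for uniqueness, and it holds exactly when
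\[
\kappa\le\kappa_*:=\tfrac12(\beta+\sigma^2)^2=\kappa_c+\tfrac12\beta^2 .
\]
Above $\kappa_*$ there are infinitely many equilibria. In Section \ref{sec:long} we show that every equilibrium converges, and that for $\kappa>\kappa_c$ the limit is synchronized unless the order parameter is identically zero (Theorem \ref{thm:sync}). Both theorems concern all Nash equilibria, whether or not they minimize the potential of the game. They give the last two rows of the following table.
\begin{center}
\begin{tabular}{c|c|c}
 & $m_0$ uniform & $\Sigma(m_0)\ne0$\\ \hline
$\kappa<\kappa_c$ & one equilibrium & all become incoherent \cite{Hofer}\\
$\kappa_c<\kappa\le\kappa_*$ & one equilibrium & all synchronize\\
$\kappa>\kappa_*$ & infinitely many; all but one synchronize & all synchronize
\end{tabular}
\end{center}

Several ingredients are borrowed. The identity between the discounted value of an extremal and its initial Hamiltonian is classical in optimal control \cite{Michel}. Related uses of it occur for perfect foresight dynamics \cite{HoSo} and for the speed of reaction--diffusion fronts \cite{LMN}. The multiplicity proof adapts Clark's argument \cite{Clark}. The convergence proof combines the Lyapunov method of \cite{Hofer} with the method of \L ojasiewicz (cf.~\cite{HJ}), which we apply in the two-dimensional parameter space. What produces the exact constant $\kappa_*$ is the sharp nonlinear inequality in Proposition \ref{prop:sharp}.

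We do not determine the largest $\kappa$ for which uniqueness holds for \emph{every} initial distribution. Proposition \ref{prop:general} and Theorem \ref{thm:main} place it between $\max\{\beta\sigma^2,\beta^2/4\}$ and $\kappa_*$.

\section{The setting}\label{sec:setting}

Let $\T=\R/2\pi\mathbb Z$. An integral sign without limits means integration over $\T$ against the \emph{normalized} Lebesgue measure. Densities refer to this measure, so the uniform distribution is $m=1$. We set
\[
e(x)=(\cos x,\sin x),\qquad \Sigma(m)=\int_\T e\dd m\in\R^2 .
\]
Throughout, $\beta,\sigma,\kappa>0$ are fixed, and
\[
\nu=\frac{\sigma^2}2,\qquad \lambda=\nu+\frac\beta2,\qquad\text{so that}\qquad \kappa_c=2\nu(\beta+\nu),\qquad\kappa_*=2\lambda^2 .
\]
For paths in $\R^2$ we write $\ip{y}{z}=\int_0^\infty \mathrm e^{-\beta t}\,y(t)\cdot z(t)\dd t$, with norm $\|\cdot\|$. Let $\cB$ be the set of continuous paths $z:[0,\infty)\to\R^2$ with $|z(t)|\le1$, equipped with this norm. Let $\cC\subset\cB$ consist of the paths with Lipschitz constant at most $\nu+\kappa/\beta$. By the Arzel\`a--Ascoli theorem, $\cC$ is compact.

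\subsection{Equilibria of the Kuramoto game}

Let $B$ be a Brownian motion, and let $X_0$ be independent of $B$ with law $m_0$. A control is a progressively measurable process $\alpha$ with $\E\int_0^\infty \mathrm e^{-\beta t}\alpha_t^2\dd t<\infty$. It produces the phase $X_t=X_0+\int_0^t\alpha_s\dd s+\sigma B_t$. Against a flow of measures $m(t)$, the running cost in \cite{CCS} is
\[
\frac12\alpha_t^2+2\kappa\int_\T\sin^2\Big(\frac{X_t-y}2\Big)\,m(t,\mathrm dy)=\frac12\alpha_t^2+\kappa-\kappa\,\Sigma(m(t))\cdot e(X_t).
\]
Dropping the constant and writing $z(t)=\Sigma(m(t))$, the player minimizes
\[
J_z(\alpha)=\E\int_0^\infty \mathrm e^{-\beta t}\Big(\frac12\alpha_t^2-\kappa z(t)\cdot e(X_t)\Big)\dd t .
\]
The flow $m$ is a \emph{Nash equilibrium} if, under an optimal control, $X_t$ has law $m(t)$ for all $t$.

We recall some standard facts about this control problem. For $z\in\cB$, its value function is the unique bounded classical solution of
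\begin{equation}\label{eq:HJ}
-\partial_tu-\nu u_{xx}+\beta u+\tfrac12u_x^2=-\kappa z(t)\cdot e(x)\qquad\text{in }[0,\infty)\times\T .
\end{equation}
Using the same control from two starting points gives
\begin{equation}\label{eq:grad}
\|u_x(t)\|_\infty\le\frac\kappa\beta\sup_{s\ge t}|z(s)| .
\end{equation}
By It\^o's formula, every control satisfies
\begin{equation}\label{eq:verif}
J_z(\alpha)=\E\,u(0,X_0)+\frac12\,\E\int_0^\infty \mathrm e^{-\beta t}\big(\alpha_t+u_x(t,X_t)\big)^2\dd t .
\end{equation}
Hence the feedback $-u_x$ gives the unique optimal control, which we call $\alpha^z$. The optimal law solves
\begin{equation}\label{eq:FP}
\partial_tm=\nu m_{xx}+(mu_x)_x,\qquad m(0)=m_0 .
\end{equation}
By \eqref{eq:grad} and interior parabolic estimates, $\partial_x^ku$ and $\partial_t\partial_x^ku$ are bounded for each $k$. Together with Harnack's inequality, the same estimates show that $1/m$, $\partial_x^km$ and $\partial_t\partial_x^km$ are bounded for $t\ge1$. They are bounded for $t\ge0$ if $m_0$ is a smooth positive density. These bounds justify all the differentiations and integrations by parts below.

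We define the best response map by $\cE(z)(t)=\Sigma(m(t))$, where $m$ solves \eqref{eq:FP}. The path $y=\cE(z)$ satisfies
\begin{equation}\label{eq:ydot}
\dot y=-\nu y-\int m\,u_x\,e' ,
\end{equation}
so $\cE$ maps $\cB$ into $\cC$. Since optimal controls are unique, \emph{Nash equilibria correspond one-to-one to fixed points of $\cE$}. Note that $0$ is a fixed point if and only if $\Sigma(m_0)=0$. In that equilibrium nobody acts, and $m$ solves the heat equation.

For a control $\alpha$ let $y^\alpha(t)=\E\,e(X_t)$, and put
\[
\cA(\alpha)=\frac12\,\E\int_0^\infty \mathrm e^{-\beta t}\alpha_t^2\dd t-\frac\kappa2\|y^\alpha\|^2,\qquad \Psi(z)=\frac\kappa2\|z\|^2+\min_\alpha J_z(\alpha).
\]
Then $\Psi(0)=0$, and completing the square gives
\begin{equation}\label{eq:Psi}
\Psi(z)=\min_\alpha\Big\{\cA(\alpha)+\frac\kappa2\|z-y^\alpha\|^2\Big\}=\cA(\alpha^z)+\frac\kappa2\|z-\cE(z)\|^2 .
\end{equation}

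\begin{lemma}\label{lem:E}
For every $m_0$ and all $z,z^1,z^2\in\cB$,
\begin{align}
\beta\sigma^2\|\cE(z^1)-\cE(z^2)\|^2&\le\kappa\ip{\cE(z^1)-\cE(z^2)}{z^1-z^2},\label{eq:coco}\\
\Psi(\cE(z))&\le\Psi(z)-\frac\kappa2\|z-\cE(z)\|^2,\label{eq:descent}\\
\Psi(z)&=\kappa\int_0^1\ip{sz-\cE(sz)}{z}\dd s .\label{eq:ray}
\end{align}
Moreover, $\cE$ and $\Psi$ are Lipschitz continuous on $\cB$.
\end{lemma}

\begin{proof}
Let $(u^i,m^i)$ solve \eqref{eq:HJ} and \eqref{eq:FP} for $z^i$. Set $y^i=\cE(z^i)$ and $q(t)=\frac12\int(m^1+m^2)(u^1_x-u^2_x)^2$. Apply \eqref{eq:verif} to $J_{z^1}(\alpha^{z^2})-J_{z^1}(\alpha^{z^1})$, exchange the indices, and add. This gives
\[
\kappa\ip{y^1-y^2}{z^1-z^2}=\int_0^\infty \mathrm e^{-\beta t}q(t)\dd t .
\]
Let $H(\cdot\,|\,\cdot)$ denote relative entropy. By Pinsker's inequality and Girsanov's theorem,
\[
|y^1(t)-y^2(t)|^2\le H\big(m^1(t)\,|\,m^2(t)\big)+H\big(m^2(t)\,|\,m^1(t)\big)\le\frac1{\sigma^2}\int_0^tq(s)\dd s .
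\]
Integrating against $\mathrm e^{-\beta t}$ yields \eqref{eq:coco}. In particular, $\cE$ is Lipschitz with constant $\kappa/(\beta\sigma^2)$.

The first equality in \eqref{eq:Psi} gives $\Psi(\cE(z))\le\cA(\alpha^z)$, and the second then gives \eqref{eq:descent}. Finally, $z\mapsto\min_\alpha J_z(\alpha)$ is concave and has the bounded, continuous supergradient $-\kappa\cE(z)$. This proves \eqref{eq:ray} and the Lipschitz continuity of $\Psi$.
\end{proof}

\subsection{Two types of monotonicity conditions}

The first condition is the strict form of the one in \cite{GM}, written for a given $m_0$ and for the discounted inner product.

\begin{definition}[Monotonicity in the order parameter]
Condition \eqref{Sigma} holds if
\begin{equation}\label{Sigma}\tag{$\Sigma$}
\ip{\cE(z^1)-\cE(z^2)}{z^1-z^2}<\|z^1-z^2\|^2\qquad\text{for all }z^1\ne z^2\text{ in }\cB .
\end{equation}
\end{definition}

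\begin{definition}[Averaged monotonicity along rays]
Let $m_0=1$. Condition \eqref{R} holds if
\begin{equation}\label{R}\tag{R}
\int_0^1\ip{sz-\cE(sz)}{z}\dd s>0\qquad\text{for all }z\in\cB\setminus\{0\}.
\end{equation}
\end{definition}

\begin{remark}
For $m_0=1$ we have $\cE(0)=0$, so \eqref{Sigma} implies \eqref{R}. Condition \eqref{Sigma} plainly implies uniqueness. By \eqref{eq:ray}, condition \eqref{R} says only that $0$ is the strict global minimizer of $\Psi$. For a general functional this would not rule out other critical points. Here it does, because the game is invariant under time shifts.
\end{remark}

\section{Monotonicity and uniqueness}\label{sec:uniqueness}

Our first main result locates the onset of spontaneous synchronization.

\begin{theorem}\label{thm:main}
Let $m_0$ be the uniform distribution. The following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa\le\kappa_*=(\beta+\sigma^2)^2/2$;
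\item[(b)] condition \eqref{R} holds;
\item[(c)] the incoherent flow $m\equiv1$ is the only Nash equilibrium.
\end{enumerate}
If $\kappa>\kappa_*$, there are infinitely many Nash equilibria, no two of which differ by a rotation or a reflection of $\T$.
\end{theorem}

The next three subsections prove (a)$\Rightarrow$(b), then (b)$\Rightarrow$(c), and then the last assertion, which contains (c)$\Rightarrow$(a).

\subsection{Condition \eqref{R} holds up to $\kappa_*$}

We bound from below the effort needed to create order out of the uniform distribution.

\begin{proposition}\label{prop:sharp}
Let $m_0=1$ and $z\in\cB$, and let $(u,m)$ solve \eqref{eq:HJ} and \eqref{eq:FP}. Then
\[
\int_0^\infty \mathrm e^{-\beta t}\int m\,u_x^2\dd t\ \ge\ \kappa_*\|\cE(z)\|^2,
\]
with equality only if $m\equiv1$.
\end{proposition}

\begin{proof}
Write $b=-u_x$. Define the periodic function $\eta(t,\cdot)$ by $\eta_x=1-m$ and $\int\eta=0$. It is bounded and $\eta(0,\cdot)=0$. By \eqref{eq:FP}, the function $\partial_t\eta-\nu\eta_{xx}-mb$ does not depend on $x$. Therefore
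\begin{equation}\label{eq:eta}
\int mb\,\eta=\frac12\frac{\mathrm d}{\mathrm dt}\int\eta^2+\nu\int\eta_x^2,\qquad\int m\,\eta^2=\int\eta^2-\int\eta^2\eta_x=\int\eta^2 .
\end{equation}
Expanding the square, we get
\[
\int mb^2=\int m(b-\lambda\eta)^2+\lambda\frac{\mathrm d}{\mathrm dt}\int\eta^2+2\lambda\nu\int\eta_x^2-\lambda^2\int\eta^2 .
\]
We integrate against $\mathrm e^{-\beta t}$ and use $\beta=2\lambda-2\nu$:
\begin{equation}\label{eq:square}
\int_0^\infty \mathrm e^{-\beta t}\int mb^2\dd t=\int_0^\infty \mathrm e^{-\beta t}\Big[\int m(b-\lambda\eta)^2+2\lambda\nu\int(\eta_x^2-\eta^2)+\lambda^2\int\eta^2\Big]\dd t .
\end{equation}
The middle term is nonnegative by Wirtinger's inequality. Moreover $\Sigma(m)=-\int e\,\eta_x=\int e'\eta$, so Bessel's inequality gives $\int\eta^2\ge2|\Sigma(m)|^2$. Since $\kappa_*=2\lambda^2$, the inequality follows.

Equality forces $b=\lambda\eta$. Then \eqref{eq:eta} gives $\frac{\mathrm d}{\mathrm dt}\int\eta^2\le2\lambda\int\eta^2$, so $\eta\equiv0$ and $m\equiv1$.
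\end{proof}

The vanishing of the cubic term in \eqref{eq:eta} is the reason why no smallness of $m-1$ is needed. The same cancellation lies behind the known fact that, on the circle, the quadratic Wasserstein distance to the uniform measure is an $H^{-1}$ norm (see \cite{Graham}).

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Let $\kappa\le\kappa_*$ and $z\ne0$. By Proposition \ref{prop:sharp}, either $\cA(\alpha^z)>0$, or $\cA(\alpha^z)=0$ and $\cE(z)=0$. In both cases \eqref{eq:Psi} gives $\Psi(z)>0$. By \eqref{eq:ray}, this is \eqref{R}.
\end{proof}

\subsection{Condition \eqref{R} implies uniqueness}

To an equilibrium $(z,u,m)$ we associate its Hamiltonian
\[
\cH(t)=\int\Big(\frac12u_x^2-\nu u_{xx}\Big)m+\frac\kappa2|z(t)|^2 .
\]

\begin{lemma}\label{lem:H}
Every equilibrium satisfies
\begin{equation}\label{eq:Hdot}
\dot\cH=\beta\int\big(u_x^2-\nu u_{xx}\big)m\qquad\text{for }t>0 .
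\end{equation}
If $m_0=1$, then
\begin{equation}\label{eq:value}
\Psi(z)=-\frac1{2\beta}\int u_x(0,\cdot)^2 .
\end{equation}
\end{lemma}

\begin{proof}
At an equilibrium $\dot z=\int e\,\partial_tm$. Using \eqref{eq:HJ} and \eqref{eq:FP},
\begin{align*}
\dot\cH&=\int\Big(\frac12u_x^2-\nu u_{xx}+\kappa z\cdot e\Big)\partial_tm-\int\partial_tu\,\big((mu_x)_x+\nu m_{xx}\big)\\
&=\int(\partial_tu-\beta u)\,\partial_tm-\int\partial_tu\,\partial_tm=-\beta\int u\,\partial_tm .
\end{align*}
Inserting \eqref{eq:FP} once more gives \eqref{eq:Hdot}. Consequently
\[
\frac{\mathrm d}{\mathrm dt}\big(\mathrm e^{-\beta t}\cH\big)=\beta\,\mathrm e^{-\beta t}\Big(\frac12\int m\,u_x^2-\frac\kappa2|z|^2\Big).
\]
If $m_0=1$, then $\cH$ is bounded and continuous on $[0,\infty)$. Integrating and using \eqref{eq:Psi}, we find $-\cH(0)=\beta\cA(\alpha^z)=\beta\Psi(z)$. Finally, $\cH(0)=\frac12\int u_x(0,\cdot)^2$, because $m(0)=1$ and $z(0)=0$.
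\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
By \eqref{eq:value}, every fixed point satisfies $\Psi(z)\le0$. By \eqref{R} and \eqref{eq:ray}, this forces $z=0$. Then $u=0$ and $m\equiv1$.
\end{proof}

\begin{remark}
The implication (a)$\Rightarrow$(c) holds for other interactions. Replace $\cos(x-y)$ by a smooth kernel $\sum_{k\ge1}w_k\cos k(x-y)$, and let $\hat m_k$ be the Fourier coefficients of $m$. The identity $\beta\cA=-\cH(0)\le0$ is proved as above, with $|z|^2$ replaced by $\sum_kw_k|\hat m_k|^2$ in both $\cA$ and $\cH$. The last two terms in the bracket of \eqref{eq:square} add up to
\[
\kappa_*\sum_{k\ge1}d_k|\hat m_k|^2,\qquad d_k=\frac1{k^2}\Big(1+\frac{2\nu}\lambda(k^2-1)\Big).
\]
Hence the equilibrium is unique for $\kappa\le\kappa_*$ whenever $w_k\le d_k$ for all $k$. If $\beta\le\sigma^2$, it suffices that $w_k\le1$ for all $k$.
\end{remark}

\subsection{Above $\kappa_*$ there are infinitely many equilibria}

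The \emph{genus} of a compact symmetric set $A\not\ni0$ in a normed space is the least $n$ for which there is an odd continuous map $A\to\R^n\setminus\{0\}$. We use three of its properties \cite[Chapter 7]{Rabinowitz}. It is finite. It does not decrease under odd continuous maps that avoid $0$. A sphere in an $n$-dimensional normed space has genus $n$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\kappa>\kappa_*$. Since $m_0=1$, the map $\cE$ commutes with rotations and reflections, and $\Psi$ is invariant under them. In particular $\cE$ is odd. Let $\Gamma_n$ be the family of compact symmetric subsets of $\cB\setminus\{0\}$ of genus at least $n$, and set
\[
c_n=\inf_{A\in\Gamma_n}\max_A\Psi\ \ge\ -\frac\kappa{2\beta}.
\]
By \eqref{eq:descent}, if $A\in\Gamma_n$ and $\max_A\Psi<0$, then $\cE(A)\in\Gamma_n$ and $\max_{\cE(A)}\Psi\le\max_A\Psi$.

\textbf{Step 1.} We show that $c_n<0$. Since $\kappa>2\lambda^2$, we can choose $T>0$ and $\varepsilon\in(0,\frac12)$ such that
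\[
(n\pi/T)^2+\lambda^2<(1-2\varepsilon)\,\kappa/2 .
\]
Let $\varphi$ be a linear combination of $\sin(j\pi t/T)$, $1\le j\le n$, extended by zero for $t>T$. Suppose that $\zeta=\mathrm e^{\beta t/2}\varphi$ satisfies $\sup|\zeta|=\varepsilon$. The functions
\[
m=1+2\zeta\cos x,\qquad b=-\frac{2(\dot\zeta+\nu\zeta)\sin x}m
\]
solve $\partial_tm=\nu m_{xx}-(mb)_x$ with $m(0)=1$. So the feedback $b$ defines a control $\alpha$ with $y^\alpha=(\zeta,0)$. We have $\frac12\int mb^2\le(\dot\zeta+\nu\zeta)^2/(1-2\varepsilon)$, and
\[
\int_0^T\mathrm e^{-\beta t}(\dot\zeta+\nu\zeta)^2\dd t=\int_0^T(\dot\varphi+\lambda\varphi)^2\dd t\le\big((n\pi/T)^2+\lambda^2\big)\int_0^T\varphi^2\dd t .
\]
Since $\|y^\alpha\|^2=\int_0^T\varphi^2\dd t$, it follows from \eqref{eq:Psi} that $\Psi(y^\alpha)\le\cA(\alpha)<0$. The paths $(\zeta,0)$ form a sphere of genus $n$, so $c_n<0$.

\textbf{Step 2.} We show that $\cE$ has a fixed point with $\Psi=c_n$. Suppose not. By compactness of $\cC$, there is $\delta\in(0,-c_n)$ such that
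\[
\tfrac\kappa2\|z-\cE(z)\|^2\ge2\delta\qquad\text{whenever }z\in\cC\text{ and }|\Psi(z)-c_n|\le\delta .
\]
Take $A\in\Gamma_n$ with $\max_A\Psi\le c_n+\delta$. Since $\cE(A)\subset\cC$, inequality \eqref{eq:descent} gives $\Psi\le c_n-\delta$ on $\cE(\cE(A))$. This set belongs to $\Gamma_n$, which contradicts the definition of $c_n$.

\textbf{Step 3.} We show that $c_n\to0$. Fix $c<0$. The set $\cC\cap\{\Psi\le c\}$ is compact, symmetric and avoids $0$, so it has finite genus $N$. If $c_n<c$, then this set contains $\cE(A)$ for some $A\in\Gamma_n$, and so $n\le N$.

Thus $\Psi$ takes infinitely many values on the fixed points of $\cE$. Fixed points with different values are not related by a symmetry.
\end{proof}

\subsection{Uniqueness for arbitrary initial distributions}

For general $m_0$ we have the following partial result. Its second part is a displacement monotonicity argument in the spirit of \cite{MM}.

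\begin{proposition}\label{prop:general}
\begin{enumerate}
\item If $\kappa<\beta\sigma^2$, then \eqref{Sigma} holds for every $m_0$, and the equilibrium is unique.
\item If $\kappa<\beta^2/4$, then the equilibrium is unique for every $m_0$.
\item If $\kappa>\beta^2/4$, then uniqueness fails for $m_0=\frac12(\delta_0+\delta_\pi)$ and all sufficiently small $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:descent}, any minimizer of $\Psi$ on $\cC$ is a fixed point, so equilibria exist. Part (1) follows from \eqref{eq:coco}.

(2) Realize two equilibria as real-valued processes $X^1,X^2$ with the same $X_0$ and $B$, and with controls $\alpha^1,\alpha^2$. Let $(\tilde X^1,\tilde X^2)$ be an independent copy, and let $\tilde\E$ be the expectation over it. Differentiating \eqref{eq:HJ} in $x$ and using It\^o's formula gives
\[
\mathrm d\alpha^i=\big(\beta\alpha^i+\kappa\,\tilde\E\sin(X^i-\tilde X^i)\big)\dd t-\sigma u^i_{xx}(t,X^i)\dd B .
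\]
Put $\xi=X^1-X^2$, so that $\dot\xi=\alpha^1-\alpha^2$ is bounded. Since the sine is odd and $1$-Lipschitz,
\[
\E\tilde\E\Big[\xi\big(\sin(X^1-\tilde X^1)-\sin(X^2-\tilde X^2)\big)\Big]\ge-\tfrac12\,\E\tilde\E(\xi-\tilde\xi)^2\ge-\E\xi^2 .
\]
Hence $\frac{\mathrm d}{\mathrm dt}\big(\mathrm e^{-\beta t}\E[\xi\dot\xi]\big)\ge \mathrm e^{-\beta t}\E[\dot\xi^2-\kappa\xi^2]$. Integrating and using $\xi_0=0$,
\[
0\ge\E\int_0^\infty \mathrm e^{-\beta t}\big(\dot\xi^2-\kappa\xi^2\big)\dd t=\E\int_0^\infty \mathrm e^{-\beta t}\Big[\big(\dot\xi-\tfrac\beta2\xi\big)^2+\big(\tfrac{\beta^2}4-\kappa\big)\xi^2\Big]\dd t .
\]
Therefore $\xi=0$.

(3) The path $0$ is a fixed point and $\Psi(0)=0$. Choose $T$ with $(\pi/T)^2+\beta^2/4<\kappa$. Let $\zeta=\varepsilon\,\mathrm e^{\beta t/2}\sin(\pi t/T)$ on $[0,T]$, and $\zeta=0$ afterwards. For $\alpha_t=\dot\zeta(t)\cos X_0$ we have $y^\alpha=(0,\mathrm e^{-\nu t}\sin\zeta)$. As $(\varepsilon,\sigma)\to0$,
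\[
\frac{2\cA(\alpha)}{\varepsilon^2}=\frac1{\varepsilon^2}\int_0^T\mathrm e^{-\beta t}\big(\dot\zeta^2-\kappa\,\mathrm e^{-\sigma^2t}\sin^2\zeta\big)\dd t\ \longrightarrow\ \frac T2\Big(\frac{\pi^2}{T^2}+\frac{\beta^2}4-\kappa\Big)<0 .
\]
For small $\varepsilon$ and $\sigma$ we get $\min_\cC\Psi\le\Psi(\cE(y^\alpha))\le\Psi(y^\alpha)<0$. A minimizer is a second fixed point.
\end{proof}

When $\beta>(2+\sqrt6)\sigma^2$ we have $\kappa_c<\beta^2/4$. In that case part (2) covers the whole subcritical regime and part of the supercritical one.

\section{Synchronization in the supercritical regime}\label{sec:long}

Our second main result describes the long-time behavior of all equilibria. A probability measure is a \emph{stationary equilibrium} if the corresponding constant flow is a Nash equilibrium.

\begin{theorem}\label{thm:sync}
Let $m$ be any Nash equilibrium, with any initial distribution, and let $z=\Sigma(m)$.
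\begin{enumerate}
\item As $t\to\infty$, the density $m(t)$ converges uniformly to a stationary equilibrium $m_\infty$.
\item If $\kappa>\kappa_c$ and $z\not\equiv0$, then $\Sigma(m_\infty)\ne0$.
\end{enumerate}
In particular, for $\kappa>\kappa_c$ every equilibrium with $\Sigma(m_0)\ne0$ converges to a synchronized state. So does every equilibrium with $m_0=1$ other than $m\equiv1$.
\end{theorem}

Part (1) is proved in Appendix \ref{app}. That proof also shows that $m_\infty=1$ whenever $\Sigma(m_\infty)=0$.

\begin{proof}[Proof of part (2)]
Suppose that $\Sigma(m_\infty)=0$. Then $m(t)\to1$ uniformly, and $Z(t):=\sup_{s\ge t}|z(s)|$ tends to $0$. We must show that $Z\equiv0$.

Put $a(t)=-2\int u\,e=-2\int u_x\,e'$. By \eqref{eq:ydot}, and by testing \eqref{eq:HJ} against $e$,
\[
\frac{\mathrm d}{\mathrm dt}\begin{pmatrix}z\\a\end{pmatrix}=M\begin{pmatrix}z\\a\end{pmatrix}+f,\qquad M=\begin{pmatrix}-\nu&1/2\\-\kappa&\beta+\nu\end{pmatrix},\qquad f=-\begin{pmatrix}\int(m-1)u_x\,e'\\[2pt]\int u_x^2\,e\end{pmatrix}.
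\]
The matrix $M$ has trace $\beta>0$ and determinant $(\kappa-\kappa_c)/2>0$. So both its eigenvalues have positive real part. As $(z,a)$ is bounded, it follows that
\[
\begin{pmatrix}z\\a\end{pmatrix}(t)=-\int_t^\infty \mathrm e^{-(s-t)M}f(s)\dd s .
\]
By \eqref{eq:grad}, $\sup_{s\ge t}|f(s)|=o(1)\,Z(t)$ as $t\to\infty$. Hence $Z(t)\le o(1)\,Z(t)$, and $Z(t_0)=0$ for some $t_0$.

Finally, \eqref{eq:ydot} and \eqref{eq:grad} give $Z(t)\le(\nu+\kappa/\beta)\int_t^{t_0}Z(s)\dd s$ for $t\le t_0$. By Gronwall's lemma, $Z\equiv0$.
\end{proof}

\begin{remark}
The discriminant of $M$ is $2(\kappa_*-\kappa)$. So in the first harmonic the incoherent state is a saddle for $\kappa<\kappa_c$, a node for $\kappa_c<\kappa\le\kappa_*$, and a spiral for $\kappa>\kappa_*$. Theorem \ref{thm:main} says that nonlinear effects never produce spontaneous synchronization before the spiral appears.
\end{remark}

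We conclude by showing that a synchronized population never desynchronizes spontaneously. Together with Theorem \ref{thm:main}, this decides uniqueness for every stationary initial distribution when $\kappa>\kappa_c$. Here, and only here, we use the theorem of \cite{Munoz}: for $\kappa>\kappa_c$, any two non-uniform stationary equilibria are rotations of each other.

\begin{corollary}
Let $\kappa>\kappa_c$, and let $m_0$ be a synchronized stationary equilibrium. Then the constant flow is the only Nash equilibrium starting from $m_0$.
\end{corollary}

\begin{proof}
We have $\Sigma(m_0)\ne0$, since otherwise $u=0$ and $m_0=1$. By Theorem \ref{thm:sync} and \cite{Munoz}, any equilibrium converges to a rotation of $m_0$. In the notation of Appendix \ref{app}, this gives $\ell=G(\Sigma(m_0))=F(m_0)$. Since $m_0$ is smooth and positive, \eqref{eq:lyap} holds at $t=0$, where it reads $-\frac12K(0)=\beta\int_0^\infty K$. Hence $K\equiv0$ and $\partial_tm=0$.
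\end{proof}

\appendix

\section{Convergence to a single stationary equilibrium}\label{app}

In this appendix we prove Theorem \ref{thm:sync}(1). The difficulty is that the population could a priori drift forever along the circle of synchronized states. We exclude this by showing that the path $z$ has finite length. Below, $t\ge1$, and $C$ denotes constants independent of $t$.

\begin{proof}[Proof of Theorem \ref{thm:sync}(1)]
\textbf{Step 1.} We derive a Lyapunov identity, following the approach of \cite{Hofer}. Set
\[
v=-u_x-\nu\frac{m_x}m,\qquad K(t)=\int mv^2 .
\]
Then $\partial_tm+(mv)_x=0$, and so $|\dot z|\le\sqrt K$. For a smooth positive probability density $\mu$, let
\[
F_0(\mu)=\frac{\nu^2}2\int\frac{\mu_x^2}\mu+\beta\nu\int\mu\log\mu,\qquad F(\mu)=F_0(\mu)-\frac\kappa2|\Sigma(\mu)|^2 .
\]
Expanding $K$ shows that $\cH-\beta\nu\int m\log m=\frac12K-F(m)$. By \eqref{eq:Hdot},
\[
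\dot\cH=-\beta\int mv\,u_x=\beta K+\beta\nu\int v\,m_x=\beta K+\beta\nu\frac{\mathrm d}{\mathrm dt}\int m\log m .
\]
Thus the bounded quantity $F(m)-\frac12K$ has derivative $-\beta K$. For some $\ell\in\R$ we therefore have
\begin{equation}\label{eq:lyap}
F(m(t))-\frac12K(t)=\ell+\beta\int_t^\infty K(s)\dd s .
\end{equation}
The function $K$ is integrable and Lipschitz, so $K(t)\to0$. Define $\omega\ge0$ by
\[
\omega(t)^2=K(t)+\int_t^\infty \mathrm e^{-\beta(s-t)}K(s)\dd s .
\]
Then $\omega(t)\to0$, and
\begin{equation}\label{eq:D}
D(t):=\int_t^\infty\omega(s)^2\dd s\le\Big(1+\frac1\beta\Big)\int_t^\infty K(s)\dd s .
\end{equation}

\textbf{Step 2.} We reduce $F$ to an analytic function of the order parameter. For $r\in\R^2$, let $\bar u^r$ be the unique periodic solution of
\[
-\nu\bar u_{xx}+\beta\bar u+\tfrac12\bar u_x^2=-\kappa\,r\cdot e .
\]
Set
\[
N(r)=\int \mathrm e^{-\bar u^r/\nu},\qquad\bar m^r=\frac{\mathrm e^{-\bar u^r/\nu}}{N(r)},\qquad G(r)=\frac\kappa2|r|^2-\beta\nu\log N(r).
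\]
The linearized operator $-\nu\partial_x^2+\bar u^r_x\partial_x+\beta$ is invertible from $C^2(\T)$ to $C(\T)$. By the analytic implicit function theorem, $G$ is real analytic. It is also rotation invariant. Expanding the square and using the equation for $\bar u^r$, we obtain
\begin{equation}\label{eq:decomp}
F_0(\mu)-\kappa\,r\cdot\Sigma(\mu)=-\beta\nu\log N(r)+\frac{\nu^2}2\int\mu\Big(\partial_x\log\frac\mu{\bar m^r}\Big)^2+\beta\nu H(\mu\,|\,\bar m^r).
\end{equation}
So $-\beta\nu\log N(r)$ is the minimum of the left-hand side, attained at $\mu=\bar m^r$. The envelope theorem gives
\begin{equation}\label{eq:gradG}
\nabla G(r)=\kappa\big(r-\Sigma(\bar m^r)\big).
\end{equation}
The measure $\bar m^r$ is invariant under the feedback $-\bar u^r_x$. It is therefore a stationary equilibrium whenever $\nabla G(r)=0$. Note that $\bar m^0=1$.

\textbf{Step 3.} We prove that
\begin{equation}\label{eq:close}
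\|m(t)-\bar m^{z(t)}\|_\infty+|\nabla G(z(t))|\le C\omega(t),\qquad0\le F(m(t))-G(z(t))\le C\omega(t)^2 .
\end{equation}
Fix $t$, and put $r=z(t)$ and $w=u-\bar u^r$. For $s\ge t$,
\[
-\partial_sw-\nu w_{xx}+\tfrac12(u_x+\bar u^r_x)w_x+\beta w=-\kappa\,(z(s)-r)\cdot e .
\]
Let $P_{t,s}$ be the transition operator of the diffusion with drift $-\frac12(u_x+\bar u_x^r)$ and noise $\sigma$. Then
\[
w(t)=-\kappa\int_t^\infty \mathrm e^{-\beta(s-t)}\,(z(s)-r)\cdot P_{t,s}e\dd s .
\]
The drift and its $x$-derivative are bounded uniformly in time and in $|r|\le1$. Hence $\|\partial_xP_{t,s}e\|_\infty\le C$. For $s\le t+1$ this follows by differentiating the flow, and for $s>t+1$ from the smoothing estimate $\|\partial_xP_{t,t+1}h\|_\infty\le C\|h\|_\infty$. Since $|\dot z|\le\sqrt K$, Fubini's theorem and the Cauchy--Schwarz inequality give
\[
\|w_x(t)\|_\infty\le C\int_t^\infty \mathrm e^{-\beta(s-t)}\sqrt{K(s)}\dd s\le C\omega(t).
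\]
The function $g=\log(m(t)/\bar m^r)$ satisfies $\nu g_x=-v-w_x$, so $\int mg_x^2\le C\omega^2$. The two probability densities are bounded above and below, and $g$ vanishes somewhere. It follows that $\|g\|_\infty\le C\omega$, that $\|m(t)-\bar m^r\|_\infty\le C\omega$, and that
\[
H(m(t)\,|\,\bar m^r)\le\int\frac{(m(t)-\bar m^r)^2}{\bar m^r}\le C\omega^2 .
\]
Since $r=\Sigma(m(t))$, the bounds \eqref{eq:close} now follow from \eqref{eq:gradG} and \eqref{eq:decomp}.

\textbf{Step 4.} Write $G(r)=\gamma(|r|)$, where $\gamma(s)=G(s,0)$ is analytic on $\R$. By \eqref{eq:gradG}, $\gamma'(s)>0$ for $s>1$, so $\gamma'$ has finitely many zeros in $[0,1]$. By \eqref{eq:close}, $\gamma'(|z(t)|)\to0$. As $|z|$ is continuous, it converges to a zero $s_*$ of $\gamma'$, of some finite order $p\ge1$. Moreover $\gamma(s_*)=\ell$, by \eqref{eq:lyap} and \eqref{eq:close}.

Near $s_*$ we have $|\gamma(s)-\ell|\le C|\gamma'(s)|^{1+1/p}$. Combining this with \eqref{eq:D}, \eqref{eq:lyap} and \eqref{eq:close}, we get for large $t$
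\[
D(t)\le C\big(F(m(t))-\ell\big)\le C\big(\omega^2+\omega^{1+1/p}\big)\le C\omega(t)^{1+1/p}.
\]
As long as $D>0$, it follows that
\[
-\frac{\mathrm d}{\mathrm dt}D^{1/(p+1)}=\frac{\omega^2}{(p+1)\,D^{p/(p+1)}}\ge\frac\omega C .
\]
If $D$ vanishes at some time, then $\omega$ vanishes from that time on. In either case $\int_1^\infty\omega\dd t<\infty$.

Since $|\dot z|\le\omega$, the path $z$ has a limit $r_*$. By \eqref{eq:close}, $\nabla G(r_*)=0$ and $m(t)\to\bar m^{r_*}$ uniformly. This limit is a stationary equilibrium with order parameter $r_*$, and it equals $1$ if $r_*=0$.
\end{proof}

\end{document}
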